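\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,amssymb}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\mes}{mes}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corl}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remk}{Remark}

\begin{document}
\title[Exact Criterion and Rates for the Switch Problem]{Boundary Approximation with Arbitrary Inputs: An Exact Criterion and Rates of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Switch problem; Skorokhod map; Sticky reflection; Jump reflection; Rate of convergence}
\subjclass[2020]{Primary: 60F17, 60J50; Secondary: 60K25}

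\begin{abstract}
Pilipenko and Sarantsev studied a path which follows a driving function above zero and a regulator below zero. As the switching gap vanishes, they proved convergence to a reflected path with jump exit and delay, for a strictly increasing regulator and a driving function without negative jumps. We remove both assumptions. For arbitrary c\`adl\`ag inputs and every delay rate in $[0,\infty]$, we find a necessary and sufficient condition for convergence and identify the limit. For a positive finite delay rate we also bound the error in the Skorokhod distance. For inputs of bounded variation and for semimartingales, the error from most starting points is at most of the order of the square root of the gap. As a bound uniform over inputs with given variation, this order is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Think of the surplus of an insurer. While positive, it is driven by premiums and claims. When it falls below zero, an emergency inflow takes over until the deficit is covered. A fast inflow produces, in the limit, the Skorokhod reflection. An inflow in large batches makes the surplus leave zero by jumps, and a slow one makes it stick at zero. For Brownian motion, these types of boundary behavior were constructed by It\^o and McKean \cite{IM}. The deterministic problem of reflection with jump exit is due to Pilipenko \cite{P12}.

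Pilipenko and Sarantsev \cite{PS} turned this picture into a limit theorem for a deterministic {\it switch problem}. It contains, for example, the invariance principle of \cite{IPP} for perturbed random walks. Their theorem leaves out:
\begin{itemize}
\item driving functions with negative jumps, such as the claims above;
\item regulators which are not strictly increasing, such as Poisson or Brownian paths;
\item the necessity of its conditions, and the speed of convergence.
\end{itemize}
The generalized reflection map is still used under the same restrictions on the inputs in \cite{BP}; see also the recent survey \cite{P26}. A map which glues two continuous functions, and a version on graphs, were announced in \cite{Ch,CP}.

In this article, we take arbitrary c\`adl\`ag inputs and determine exactly when the switch problem converges (Theorem~\ref{thm:main}). Informally, the switch problem is a race between the regulator and the negative of the driving function, in which the one behind runs. Both pass through the same levels, and a small perturbation decides which of them passes a given level first. For a positive finite delay rate, this choice matters in just one situation: one function jumps or makes an excursion from its running maximum at this level, and the other does so too or spends positive time there. Convergence holds if and only if there is no such level. We obtain criteria for zero and infinite delay as well. The convergence part holds for every switching rule inside the boundary layer, and comes from an explicit error bound (Theorem~\ref{thm:rate}).

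Sharing time between two paths so as to balance their running extrema is an idea from multi-armed bandits \cite{Man,KM}. It was used to construct skew and Walsh diffusions in \cite{BBKM,BZZ,BP}, and the absence of common plateaus is the known condition for such a sharing to be unique. Our limiting clocks are of this type. What we add is the exact criterion for convergence of the glued path, whose jumps are not controlled by convergence of the clocks, and the error bound.

\subsection{Notation}
Let $\R_+=[0,\infty)$, let $\mes$ be the Lebesgue measure, and let $\cD$ be the space of c\`adl\`ag functions $\R_+\to\R$. For $f\in\cD$, put $\bar f(t)=\sup_{s\le t}f(s)$ and $\bar f(0-)=-\infty$. Let $\Lambda$ be the set of increasing homeomorphisms of $\R_+$, and
\[
d_T(f,f')=\inf_{\lambda\in\Lambda}\,\sup_{t\le T}\big(|\lambda(t)-t|\vee|f'(\lambda(t))-f(t)|\big).
\]
Convergence $f_n\to f$ in $\cD$ refers to the $J_1$ topology. It is equivalent to $d_T(f,f_n)\to0$ for all $T$; see \cite[Section 3.5]{EK}. For the weaker $M_1$ topology, see \cite[Chapter 12]{Whitt}. We set $\inf\varnothing=\infty$.

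\subsection{Organization of this article}
Section 2 recalls the theorem of \cite{PS}. Section 3 states our results, and Section 4 applies them. Section 5 proves the two theorems. Two technical lemmas are proved in the Appendix.

\section{Background: The Switch Problem}

Fix a gap $\delta>0$, a driving function $x\in\cD$ with $x(0)\ge0$, and a regulator $F\in\cD$ with $F(0)=0$. The solution $y=\cG_\delta(x,F)$ of the switch problem is
\[
y(t)=x(T_A(t))+F(T_B(t)),
\]
where $T_A(t)$ and $T_B(t)$ are the times spent in regimes $A$ and $B$ up to $t$. The system starts in $A$, passes to $B$ as soon as $y\le-\delta$, returns to $A$ as soon as $y\ge0$, and so on. For special inputs, such as step functions, one can also take $\delta=0$.

From now on, fix $x_0,F_0\in\cD$ with $x_0(0)\ge0$ and $F_0(0)=0$, and a delay rate $\vr\in[0,\infty]$. An {\it approximating sequence} consists of $x_n,F_n\in\cD$, $\delta_n\ge0$ and $\vr_n\in(0,\infty)$ such that
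\[
x_n(0)\ge0,\quad F_n(0)=0,\quad x_n\to x_0\ \text{and}\ F_n\to F_0\ \text{in }\cD,\quad \delta_n\to0,\quad \vr_n\to\vr .
\]
Let $m_0(t)=\sup_{s\le t}(-x_0(s))\vee0$. Theorem 1 of \cite{PS} makes three further assumptions:
\begin{enumerate}[label=(\alph*),start=3]
\item $F_0$ is strictly increasing and unbounded;
\item $x_0$ has no negative jumps;
\item $m_0$ has no interval of constancy at a level from which $F_0$ jumps.
\end{enumerate}
For $\vr<\infty$, it states that $\cG_{\delta_n}(x_n,F_n(\cdot/\vr_n))$ converges in $\cD$ to
\begin{equation}\label{eq:old}
(x_0+F_0\circ F_0^{-1}\circ m_0)\circ A_\vr^{-1},\qquad A_\vr(t)=t+\vr F_0^{-1}(m_0(t)).
\end{equation}
For $\vr=\infty$, the stated limit is $x_0$ stopped at zero; see Remark~\ref{rem:abs}.

Some condition is unavoidable. If $x_0(t)=t$ and $F_0(t)=-t$, then $\cG_\delta(x_0,F_0)(t)=t$, but a small initial dip of $x_0$ turns the limit into $-t$.

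\section{Definitions and the Main Results}

\subsection{General switching rules}
\begin{defn}
Let $x,F\in\cD$, $\delta\ge0$ and $0<\vr<\infty$. A {\it $\delta$-solution} for $(x,F,\vr)$ is a function $y=x\circ a+F\circ b$, where the {\it clocks} $a,b:\R_+\to\R_+$ are non-decreasing, $a(t)+\vr b(t)=t$, and
\[
\int_0^\infty\ind_{\{y(t)<-\delta\}}\dd a(t)=\int_0^\infty\ind_{\{y(t)>\delta\}}\dd b(t)=0.
\]
\end{defn}
Nothing is prescribed while $|y|\le\delta$; the two clocks may even run together. The function $\cG_\delta(x,F(\cdot/\vr))$ is a $\delta$-solution, with $a=T_A$ and $b=T_B/\vr$. This includes the cases with $\delta=0$ treated in \cite{PS}.

\subsection{The limit}
Throughout, we write
\[
g=-x_0,\qquad m=\bar g,\qquad M=\bar F_0,\qquad l(t)=\inf\{v\ge0\mid F_0(v)>m(t)\}.
\]
The function $l:\R_+\to[0,\infty]$ is non-decreasing and right-continuous. With $l(0-)=0$, its completed graph
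\[
\gamma=\{(a,b)\in\R_+^2\mid l(a-)\le b\le l(a)\}
\]
is a continuous unbounded monotone curve from the origin. For $0<\vr<\infty$, let $\gamma(t)=(a,b)$ be its unique point with $a+\vr b=t$, and put
\[
y^\vr(t)=x_0(a)+F_0(b).
\]
If $l$ is finite, put $H=F_0\circ l$. Then $H=M\circ l$ is non-decreasing and $H\ge m$. For the two extreme delay rates, put
\[
y^0=x_0+H,\qquad y^\infty(t)=x_0(t\wedge\sigma),\quad\text{where }\sigma=\inf\{t\mid m(t)\ge0\}.
\]
Under (c) and (d), for $\vr<\infty$, the function $y^\vr$ is \eqref{eq:old}. In general, $y^\vr$ can take negative values when $\vr>0$. The definition of $l$ shows that $\gamma\subset\Gamma_0$, where
\[
\Gamma_r=\{(a,b)\in\R_+^2\mid m(a-)\le M(b)+r,\ \ M(b-)\le m(a)+r\}.
\]

\subsection{Plateau levels and exit levels}
\begin{defn}
For $f\in\cD$, let $\cP(f)$ be the set of {\it plateau levels}: the values taken by $\bar f$ on intervals of positive length. The set of {\it exit levels} is
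\[
\cE(f)=\{\bar f(t-)\mid t>0,\ f(t)\ne\bar f(t-)\}.
\]
\end{defn}
At an exit level, $f$ makes an excursion below its running maximum or jumps above it. To measure these effects, fix a horizon $S>0$. For a closed interval $W$ and $\eta\ge0$, let
\begin{align*}
L_f(W)&=\mes\{t\in(0,S]\mid\bar f(t-)\in W\},\\
h_f(W)&=\sup\{|f(t)-\bar f(t-)|\ :\ t\in(0,S],\ \bar f(t-)\in W\}\qquad(\sup\varnothing=0),\\
Z_f(\eta)&=\{z\mid h_f(\{z\})>\eta\},\qquad N_f(\eta)=\#Z_f(\eta).
\end{align*}
In subscripts we abbreviate $F_0$ to $F$. For $0\le\vr<\infty$, define
\[
\omega_{\vr,S}(r)=\sup_{\mes(W)\le r}\max\big\{h_g(W)\wedge h_F(W),\ L_g(W)\wedge h_F(W),\ h_g(W)\wedge\vr L_F(W)\big\}.
\]

\begin{lemma}\label{lem:levels}
Let $f\in\cD$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Every element of $\cE(f)\cup\cP(f)$ equals $\bar f(t-)$, where $t$ is a positive rational or a jump time of $f$. In particular, this set is countable.
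\item If $f$ jumps at $t$, then $\bar f(t-)\in\cE(f)$.
\item $N_f(\eta)<\infty$ for $\eta>0$.
\end{enumerate}
\end{lemma}

\subsection{Main results}
We use the following conditions, the last one only when $l$ is finite.
\begin{itemize}[leftmargin=3.5em]
\item[(L1)] $\cE(F_0)\cap(\cE(g)\cup\cP(g))=\varnothing$.
\item[(L2)] $\cP(F_0)\cap\cE(g)=\varnothing$.
\item[(N)] $F_0$ is non-decreasing on every $[0,l(t)]$, $H(0)=0$, and $x_0$ and $H$ have no common jump times.
\end{itemize}

\begin{thm}\label{thm:main}
Let $x_0,F_0\in\cD$, $x_0(0)\ge0$, $F_0(0)=0$ and $\vr\in[0,\infty]$. The following are equivalent.
\begin{enumerate}[label=\normalfont(\Alph*)]
\item For every approximating sequence with $\delta_n>0$, the functions $\cG_{\delta_n}(x_n,F_n(\cdot/\vr_n))$ have a limit in the $M_1$ topology.
\item The function $y^\vr$ is defined, and for every approximating sequence and all $\delta_n$-solutions $y_n$ for $(x_n,F_n,\vr_n)$, we have $y_n\to y^\vr$ in the $J_1$ topology.
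\item The condition corresponding to $\vr$ holds:
\begin{enumerate}[label=\normalfont(\arabic*)]
\item {\normalfont No delay,} $\vr=0$: $l$ is finite, and {\normalfont(L1)} and {\normalfont(N)} hold.
\item {\normalfont Delay,} $0<\vr<\infty$: {\normalfont(L1)} and {\normalfont(L2)} hold.
\item {\normalfont Absorption,} $\vr=\infty$: $0\notin\cE(g)$.
\end{enumerate}
\end{enumerate}
Moreover, suppose that $\vr=0$, $l$ is finite and {\normalfont(L1)} holds. Then, even without {\normalfont(N)}, the functions $y_n$ in {\normalfont(B)} converge to $y^0$ at every $t>0$ at which $x_0$, $l$ and $H$ are continuous, and in $L^p[0,T]$ for all finite $p$ and $T$.
\end{thm}

The next bound assumes none of the conditions in (C).

\begin{thm}\label{thm:rate}
Let $0<\vr<\infty$ and $T,\ve>0$. Take $S$ such that
\begin{equation}\label{eq:horizon}
\{(a,b)\in\Gamma_{3\ve}\mid a+\vr b\le T+1\}\subset[0,S)^2;
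\end{equation}
any $S>(T+1)(1\vee\vr^{-1})$ will do. Suppose that $\omega_{\vr,S}(18\ve)<1$. If $d_S(x_0,x)<\ve$ and $d_S(F_0,F)<\ve$, then every $\delta$-solution $y$ for $(x,F,\vr)$ with $\delta\le\ve$ satisfies
\begin{equation}\label{eq:rate}
d_T(y^\vr,y)\le4\,\omega_{\vr,S}(18\ve)+(14+\vr)\ve .
\end{equation}
\end{thm}

\begin{remk}
Assume (c) and (d). Then $\cP(F_0)=\varnothing$ and $\cE(g)\subset\cP(g)$, so (L2) holds and (L1) is exactly (e). Also, (L1) implies (N), because a common jump of $x_0$ and $H$ at $t$ would put $m(t)$ in $\cE(g)\cap\cE(F_0)$. For $\vr<\infty$ we thus recover the theorem of \cite{PS}, and see that (e) is necessary in its setting.
\end{remk}

\begin{remk}\label{rem:abs}
For $\vr=\infty$, the arXiv version of \cite{PS} assumes that $\inf\{t\mid x_0(t)=0\}=\inf\{t\mid x_0(t)<0\}$. Zeros of the left limit must also be counted here. For $x_0(t)=1-t+\ind_{\{t\ge1\}}$, both infima equal $2$, but $0\in\cE(g)$. With $x_n=x_0-1/n$, $F_n(t)=t$, $\delta_n=1/(2n)$ and $\vr_n=n^2$, the limit is absorbed at time $1$.
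\end{remk}

Theorem~\ref{thm:main} gives a meaning to the switch problem with zero gap for general inputs.

\begin{corl}
If $0<\vr<\infty$ and {\normalfont(L1), (L2)} hold, then $y^\vr$ is the unique $0$-solution for $(x_0,F_0,\vr)$.
\end{corl}
\begin{proof}
Uniqueness is (B) for a constant sequence. For existence, use the coordinates of $\gamma(t)$ as clocks. For all but countably many $u$, a point $(u,v)\in\gamma$ has $v=l(u)$, and then $x_0(u)+F_0(v)\ge0$. So the first integral in Definition 1 vanishes. Next, let $(u,v)\in\gamma$ and $x_0(u)+F_0(v)>0$, where $v>0$ is a continuity point of $M$. Then $g(u)<M(v)\le m(u)$, so $m(u)=m(u-)\le M(v)$. Hence $M(v)\in\cE(g)$. By (L2) and Lemma~\ref{lem:levels}(i), such $v$ form a null set. So the second integral vanishes too.
\end{proof}

\begin{corl}\label{cor:random}
Let $(x_n,F_n)\Rightarrow(x_0,F_0)$ in $\cD\times\cD$, with $x_n(0)\ge0$ and $F_n(0)=0$. Let $\delta_n\to0$ and $\vr_n\to\vr$, where $\delta_n=0$ is allowed if $\cG_0$ is defined. If {\normalfont(C)} holds almost surely, then
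\[
\cG_{\delta_n}(x_n,F_n(\cdot/\vr_n))\Rightarrow y^\vr\quad\text{in }\cD .
\]
If $\vr>0$, then, whatever the joint law of $(x_0,F_0)$, condition {\normalfont(C)} holds almost surely for $(c+x_0,F_0)$ for all $c\ge0$ outside a non-random countable set.
\end{corl}
\begin{proof}
The first claim follows from Theorem~\ref{thm:main} by the Skorokhod representation. By Lemma~\ref{lem:levels}(i), there are sequences of random variables $(\xi_i)$ and $(\zeta_j)$ whose values cover $\cE(g)\cup\cP(g)$ and $\cE(F_0)\cup\cP(F_0)$, respectively. Adding $c$ to $x_0$ replaces $\xi_i$ by $\xi_i-c$. It suffices to exclude the atoms of the laws of all $\xi_i$ and $\xi_i-\zeta_j$.
\end{proof}

\section{Examples and Applications}

\subsection{Linear regulator}
Let $F_0(t)=t$. Then $h_F=0$ and $\omega_{\vr,S}(r)\le\vr r$. For $0<\vr<\infty$ we get convergence for every $x_0$, and the right side of \eqref{eq:rate} is at most $(14+73\vr)\ve$. For $\vr=0$, the function $y^0=x_0+m_0$ is the Skorokhod reflection. Convergence to it in $L^p$ always holds, while (B) holds if and only if $m_0$ is continuous. A similar obstruction to $J_1$ convergence is known for penalty methods \cite{LS}.

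\subsection{Self-similar regulators}
Let $F_0$ be a self-similar process of positive index with $M(t)>0$ for all $t>0$ almost surely. Examples are fractional Brownian motions and strictly stable processes which are not monotone decreasing. Let $x_0$ be any c\`adl\`ag process independent of $F_0$, with $x_0(0)\ge0$.

The probability that $z\in\cE(F_0)\cup\cP(F_0)$ is zero for $z\le0$. By scaling it is the same for all $z>0$, and by Lemma~\ref{lem:levels}(i) it is positive for at most countably many $z$. So it vanishes for every $z$. Conditioning on $x_0$, we get (L1) and (L2) almost surely. Thus Corollary~\ref{cor:random} applies for every $0<\vr<\infty$ and every starting point. By scaling, $F_0$ is also unbounded above. So for $\vr=0$ the finite-dimensional distributions converge to those of $y^0$, outside a countable set of times.

\subsection{The square root rate}
\begin{corl}\label{cor:sqrt}
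Let $0<\vr<\infty$, $S>(T+1)(1\vee\vr^{-1})$, $0<\eta<1$ and $\ve>0$. For all $c\ge0$ outside a set of measure at most
\[
36\,\ve\,\big(N_g(\eta)+S/\eta\big)\big(N_F(\eta)+\vr S/\eta\big),
\]
Theorem~\ref{thm:rate} applies to the pair $(c+x_0,F_0)$ and bounds the error by $4\eta+(14+\vr)\ve$.
\end{corl}
\begin{proof}
Add to $Z_g(\eta)$ the levels $m(u-)$, where $u$ runs over the multiples of $\eta$ in $(0,S]$. The resulting set $Q_g$ meets every $W$ with $h_g(W)\vee L_g(W)>\eta$. Define $Q_F$ in the same way, with multiples of $\eta/\vr$. If $\omega_{\vr,S}(18\ve)>\eta$ for the shifted pair, then an interval of length $18\ve$ meets both $Q_g-c$ and $Q_F$. So $c$ lies within $18\ve$ of the finite set $Q_g-Q_F$.
\end{proof}

Suppose that $f$ has variation at most $V$ on $[0,S]$. The time intervals $\{t\in(0,S]\mid\bar f(t-)=z\}$, $z\in Z_f(\eta)$, are disjoint, and each has $|\mathrm df|$-measure greater than $\eta$. Hence $N_f(\eta)\le V/\eta$. Apply this to both inputs, and take $\eta$ proportional to $\sqrt{\ve/p}$, where $0<p<1$. For small $\ve$, we obtain an error at most
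\begin{equation}\label{eq:sqrt}
C(V,S,\vr)\sqrt{\ve/p}
\end{equation}
for all starting points outside a set of measure $p$.

If $f$ is a semimartingale, then $\eta N_f(\eta)$ is bounded in probability for $0<\eta<1$. Indeed, counting jumps above the maximum and excursions below it separately gives $\eta N_f(\eta)\le\bar f(S)-f(0)+\eta U$. Here $U$ is the number of upcrossings of $[\eta/2,\eta]$ by the non-negative semimartingale $\bar f-f$ on $[0,S]$. Doob's upcrossing argument bounds $\eta(U-1)/2$ by the integral of a predictable $\{0,1\}$-valued process against $\bar f-f$, and such integrals are bounded in probability.

Consequently, let $x_0$ and $F_0$ be semimartingales with any dependence between them, and let $c\ge0$ be independent of the pair and have a bounded density. Then the $d_T$-distance from the limit to $\cG_\delta(c+x_0,F_0(\cdot/\vr))$ is $O(\sqrt\delta)$ in probability.

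\subsection{Optimality of the square root}
Take an integer $N\ge2$, $\delta=N^{-2}$, $\vr=1$, $c\in[0,1]$, and
\[
x_0(t)=c-N^{-1}\lfloor Nt\rfloor,\qquad F_0(t)=(N^{-1}+\delta)\lfloor Nt\rfloor .
\]
Both have variation at most $2S$ on $[0,S]$. The functions $y^1$ and $y=\cG_\delta(x_0,F_0)$ make one step at each multiple of $1/N$. The function $y^1$ steps down by $1/N$ from positive values, and up by $1/N+\delta$ from the others. It enters $(-1/N,0]$ in at most $N$ steps. After that it gains $\delta$ in every two steps until it visits $(-\delta,0]$, which happens by time $3$.

Up to this visit $y=y^1$. The next step of $y^1$ is up, and that of $y$ is down. So they differ by more than $2/N$ on an interval of length $1/N$ on which both are constant. Considering its midpoint, we get
\[
d_5(y^1,y)\ge\frac1{2N}=\frac{\sqrt\delta}2\qquad\text{for every }c\in[0,1].
\]
Thus $\sqrt\ve$ in \eqref{eq:sqrt} cannot be replaced by any $o(\sqrt\ve)$. A particular pair of inputs may, of course, have a faster rate.

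\section{Proof of the Main Results}

Subsections 5.1 and 5.2 contain auxiliary lemmas, and Subsection 5.3 proves Theorem~\ref{thm:rate}. In Theorem~\ref{thm:main}, (B) clearly implies (A). For finite $\vr$, we show that (C) implies (B) in Subsection 5.4, and that (A) implies (C) in Subsection 5.5. Subsection 5.6 treats $\vr=\infty$.

\subsection{Estimates for the switch problem}
Here $f=-x$, and the initial values $x(0)$ and $F(0)$ are arbitrary. If $y(0)\le-\delta$, the switch problem starts in regime $B$. The first lemma is a symmetric counterpart of \cite[Lemmas 3 and 4]{PS}.

\begin{lemma}\label{lem:strip}
The clocks of a $\delta$-solution satisfy, for all $t$,
\[
\bar f(a(t)-)\le\bar F(b(t))+\delta,\qquad\bar F(b(t)-)\le\bar f(a(t))+\delta .
\]
\end{lemma}
\begin{proof}
The clock $a$ is continuous, so it maps the measure $\mathrm da$ on $[0,t]$ to the Lebesgue measure on $[0,a(t)]$. Hence for almost every $u<a(t)$ there is $s\le t$ with $a(s)=u$ and $y(s)\ge-\delta$. This gives $f(u)\le F(b(s))+\delta\le\bar F(b(t))+\delta$. By right-continuity, the bound holds for all $u<a(t)$. The second inequality is symmetric.
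\end{proof}

\begin{lemma}\label{lem:hit}
Let $a,b$ be the clocks of $\cG_\delta(x,F(\cdot/\vr))$, with $\delta>0$. Let $u>0$ and $\bar f(u-)+\delta<\sup F$. Then $a$ reaches $u$. On a left neighborhood of the first such time, $b$ equals a constant $b^*$, and
\[
F(b^*)=\bar F(b^*),\qquad\bar F(b^*-)-\delta\le\bar f(u-)\le\bar F(b^*)+\delta .
\]
The same holds with the roles of $(f,a)$ and $(F,b)$ exchanged.
\end{lemma}
\begin{proof}
Each piece of $f$ or $F$ ends when this function first reaches a threshold above all its earlier values. So the function which is not running rests at its running maximum. Each full cycle raises $\bar f\circ a$ by at least $\delta$, so switches do not accumulate. While $a<u$, Lemma~\ref{lem:strip} keeps $b$ bounded. Since $a+\vr b=t$, the clock $a$ reaches $u$. Just before it does, the regime is $A$. Apply Lemma~\ref{lem:strip} there and let $a\uparrow u$.
\end{proof}

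\subsection{Preliminary results}
The next lemma allows time changes with flat pieces. Its proof is in the Appendix.

\begin{lemma}\label{lem:flat}
Let $f,f'\in\cD$. Let $p,q:[0,s_*]\to\R_+$ be continuous and non-decreasing, with $p(0)=q(0)=0$ and $p(s_*)>T$. If $|p-q|\le r$ and $|f\circ p-f'\circ q|\le r$, then $d_T(f,f')\le r$.
\end{lemma}

\begin{lemma}\label{lem:omega}
Let $0\le\vr<\infty$. Assume {\normalfont(L1)}, and also {\normalfont(L2)} if $\vr>0$. Then $\omega_{\vr,S}(r)\to0$ as $r\to0$, for every $S$.
\end{lemma}
\begin{proof}
Fix $\eta>0$. The sets $Z_g(\eta)$ and $Z_F(\eta)$ are finite and disjoint. We have $\vr L_F(\{z\})=0$ on the first and $L_g(\{z\})=0$ on the second. So for small $r$, the interval $W=[z-r,z+r]$ satisfies $h_F(W)\vee\vr L_F(W)\le\eta$ for all $z\in Z_g(\eta)$, and $h_g(W)\vee L_g(W)\le\eta$ for all $z\in Z_F(\eta)$. An interval which meets neither set has $h_g\vee h_F\le\eta$. Hence $\omega_{\vr,S}(r)\le\eta$.
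\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}
Put $e=3\ve$ and $\eta=\omega_{\vr,S}(6e)<1$. We compare the two paths at equal values of the clock $a$ near large exits of $g$, at equal values of $b$ near large exits of $F_0$, and at equal times elsewhere.

{\it Step 1.} Choose $\mu,\nu\in\Lambda$ such that, on $[0,S]$, both are within $\ve$ of the identity, $|x\circ\mu-x_0|\le\ve$, and $|F\circ\nu-F_0|\le\ve$. Let $a_y,b_y$ be the clocks of $y$, and set
\[
\chi=\mu^{-1}\circ a_y+\vr\,\nu^{-1}\circ b_y\in\Lambda,\qquad\gamma'=(\mu^{-1}\circ a_y,\ \nu^{-1}\circ b_y)\circ\chi^{-1}.
\]
The point $\gamma'(t)=(a',b')$ satisfies $a'+\vr b'=t$. While it lies in $[0,S]^2$, it belongs to $\Gamma_e$ by Lemma~\ref{lem:strip}, and
\begin{equation}\label{eq:reduce}
|\chi^{-1}(t)-t|\le(1+\vr)\ve,\qquad|y(\chi^{-1}(t))-x_0(a')-F_0(b')|\le2\ve .
\end{equation}
By \eqref{eq:horizon} and continuity, both $\gamma(t)$ and $\gamma'(t)$ lie in $\Gamma_e\cap[0,S)^2$ for $t\le T+1$.

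{\it Step 2.} Let $U_g=Z_g(\eta)+[-2e,2e]$ and $U_F=Z_F(\eta)+[-2e,2e]$. Define the measures
\[
\varphi(\mathrm du)=\ind_{\{m(u-)\notin U_F\}}\dd u,\qquad\psi(\mathrm dv)=\vr\,\ind_{\{M(v-)\notin U_g\}}\dd v .
\]
For $\kappa>0$, put $\theta_\kappa(a,b)=\varphi([0,a])+\psi([0,b])+\kappa(a+b)$. Both $\theta_\kappa\circ\gamma$ and $\theta_\kappa\circ\gamma'$ belong to $\Lambda$. So the equations
\[
p_\kappa(s)+q_\kappa(s)=s,\qquad\theta_\kappa(\gamma(p_\kappa(s)))=\theta_\kappa(\gamma'(q_\kappa(s)))
\]
define non-decreasing $1$-Lipschitz functions. Along some sequence $\kappa\to0$, they converge locally uniformly to functions $p$ and $q$.

Fix $s$ with $p(s)\vee q(s)<T+1$. Write $(a,b)=\gamma(p(s))$ and $(a',b')=\gamma'(q(s))$, and let $I=(a\wedge a',a\vee a']$ and $J=(b\wedge b',b\vee b']$. We claim that
\begin{equation}\label{eq:balance}
\varphi(I)=\psi(J),\qquad|p(s)-q(s)|=|\mes(I)-\vr\mes(J)|,
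\end{equation}
and that some closed interval $W$ of length $2e$ satisfies
\begin{equation}\label{eq:window}
m(u-)\in W\ \text{ for }u\in I,\qquad M(v-)\in W\ \text{ for }v\in J .
\end{equation}
Consider first the corresponding points for small $\kappa>0$. Since $\theta_\kappa$ is strictly increasing in each variable, either they coincide, or their two coordinates are ordered in opposite ways, say $a<a'$ and $b'<b$. In the latter case, for $u\in I$ and $v\in J$,
\[
m(u-)\le m(a'-)\le M(b')+e\le M(v-)+e,
\]
and likewise $M(v-)\le M(b-)\le m(a)+e\le m(u-)+e$. So these levels form a set of diameter at most $2e$. As $\kappa\to0$, this bound persists for interior points of $I$ and $J$, and it extends to the right endpoints by left-continuity. This proves \eqref{eq:window}. The relations $(a-a')(b-b')\le0$ and $\theta_0(a,b)=\theta_0(a',b')$ also hold in the limit, and they give \eqref{eq:balance}.

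{\it Step 3.} We show that
\begin{equation}\label{eq:three}
|p(s)-q(s)|\le\eta;\qquad I=\varnothing\ \text{ or }\ h_g(W)\le\eta;\qquad J=\varnothing\ \text{ or }\ h_F(W)\le\eta .
\end{equation}
Let $W'=W+[-2e,2e]$. This interval has length $6e$.

Suppose that $W$ meets $U_g$. Then $h_g(W')>\eta$, and the definition of $\eta$ gives $h_F(W')\le\eta$ and $\vr L_F(W')\le\eta$. In particular, $W$ does not meet $U_F$. Hence
\[
\mes(I)=\varphi(I)=\psi(J)\le\vr\mes(J)\le\eta .
\]
This proves the first and third claims. If $h_g(W)>\eta$, then $W\subset U_g$. So $\psi(J)=0$, and $I=\varnothing$.

Suppose that $W$ meets $U_F$. In the same way, $h_g(W')\vee L_g(W')\le\eta$ and $\vr\mes(J)=\varphi(I)\le\mes(I)\le\eta$. If $h_F(W)>\eta$, then $W\subset U_F$, and $J=\varnothing$.

Finally, if $W$ meets neither set, then $h_g(W)\vee h_F(W)\le\eta$, and $p(s)=q(s)$ by \eqref{eq:balance}.

{\it Step 4.} By \eqref{eq:window}, \eqref{eq:three} and right-continuity, both $|x_0(a)-x_0(a')|$ and $|F_0(b)-F_0(b')|$ are at most $2\eta+2e$. With \eqref{eq:reduce}, this gives
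\[
|y^\vr(p(s))-y(\chi^{-1}(q(s)))|\le4\eta+14\ve,\qquad|p(s)-\chi^{-1}(q(s))|\le\eta+(1+\vr)\ve .
\]
When $p\vee q$ first reaches $T+1$, we have $p\ge T+1-\eta>T$. So these bounds hold on an interval $[0,s_*]$ with $p(s_*)>T$. Lemma~\ref{lem:flat} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main} for $\vr<\infty$: sufficiency}
Let $0<\vr<\infty$. Replacing $F_n$ by $F_n(\vr\,\cdot/\vr_n)$, which still converges to $F_0$, we may assume that $\vr_n=\vr$. Then (B) follows from Theorem~\ref{thm:rate} and Lemma~\ref{lem:omega}.

Now let $\vr=0$, and assume that $l$ is finite and (L1) holds.

{\it Step 1.} Given $T$, choose $S>T+1$ with $M(S-)>m(T+1)$. For small $\ve$, condition \eqref{eq:horizon} then holds for every delay rate. Also, $\omega_{\vr_n,S}\le\omega_{0,S}\vee\vr_nS$. Theorem~\ref{thm:rate} and Lemma~\ref{lem:omega} give
\begin{equation}\label{eq:close}
d_T(y^{\vr_n},y_n)\to0\qquad\text{for every }T .
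\end{equation}

{\it Step 2.} Let $x_0$, $l$ and $H$ be continuous at $t>0$. By \eqref{eq:close}, $y_n(t)=x_0(u_n)+F_0(v_n)+o(1)$, where $(u_n,v_n)\in\gamma$ and $u_n+\vr_nv_n\to t$. Since $l$ is finite, $(v_n)$ is bounded. So $u_n\to t$ and $v_n\to l(t)$. If $l(s)=l(t)$ for some $s<t$, then $v_n\ge l(t)$ for large $n$. Otherwise $F_0(l(t)-)=H(t-)=H(t)$. In both cases $F_0(v_n)\to H(t)$, and so $y_n(t)\to y^0(t)$. By \eqref{eq:close}, the functions $y_n$ are eventually uniformly bounded on each compact set. This proves the last statement of the theorem.

{\it Step 3.} Assume (N) as well, and let $(a,b)\in\gamma$. Then $F_0(b)\le H(a)$. Suppose that $F_0(b)<H(a)$. Then $b<l(a)$, and (N) gives $a>0$ and $H(a-)\le F_0(b)$. So $H$ jumps at $a$, and $x_0$ is continuous there. Hence $F_0(b)\le m(a)=m(a-)\le H(a-)$. We have shown that
\begin{equation}\label{eq:two}
x_0(a)+F_0(b)=\begin{cases}y^0(a-),&\text{if }F_0(b)<H(a),\\ y^0(a),&\text{if }F_0(b)=H(a).\end{cases}
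\end{equation}
Given $\zeta>0$, take $0=t_0<\dots<t_K$ with $t_K>T$ such that $y^0$ oscillates by at most $\zeta$ on each $[t_i,t_{i+1})$. Let $v_i$ be the least $b\ge l(t_i-)$ with $F_0(b)=H(t_i)$; note that $v_0=0$. By \eqref{eq:two}, the values of $y^{\vr_n}$ on $[t_i+\vr_nv_i,\,t_{i+1}+\vr_nv_{i+1})$ lie in the closure of $y^0([t_i,t_{i+1}))$. The piecewise linear time change $t_i\mapsto t_i+\vr_nv_i$ gives $d_T(y^0,y^{\vr_n})\le\zeta\vee\vr_nv_K$. Together with \eqref{eq:close}, this proves (B). \qed

\subsection{Proof of Theorem~\ref{thm:main} for $\vr<\infty$: necessity}
Assume (A). Interlacing two approximating sequences shows that the limit $y$ does not depend on the sequence. Below we take $\delta_n=1/n$, with $\vr_n=\vr$ if $\vr>0$ and $\vr_n=1/n$ if $\vr=0$. We write $y_n=\cG_{\delta_n}(x_n,F_n(\cdot/\vr_n))$, with clocks $a_n,b_n$.

Let $[y]$ be the completed graph of $y$: the set of $(t,w)$ with $w$ between $y(t-)$ and $y(t)$, where $y(0-)=y(0)$. We use two properties of $M_1$ convergence \cite[Sections 12.3, 12.5]{Whitt}.
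\begin{itemize}[leftmargin=3.5em]
\item[(P1)] If $t_n\to t$, then $(t_n,y_n(t_n))$ is bounded and its limit points lie in $[y]$.
\item[(P2)] If $r_n<t_n<s_n$ have a common finite limit, then the distance from $y_n(t_n)$ to the segment with endpoints $y_n(r_n)$ and $y_n(s_n)$ tends to zero.
\end{itemize}

{\it Step 1.} These properties hold, with the same $y$, without the constraints $x_n(0)\ge0$ and $F_n(0)=0$. Indeed, moving the constant $F_n(0)$ from $F_n$ to $x_n$ does not change $y_n$. If then $x_n(0)<0$, replace $x_n$ by the function equal to $0$ on $[0,\delta_n)$ and to $x_n(\cdot-\delta_n)$ afterwards. This is needed infinitely often only if $x_0(0)=0$, so convergence to $x_0$ is preserved. The solution is merely delayed by $\delta_n$.

{\it Step 2.} Let $\vr=0$. We show that $l$ is finite and $y\ge0$. Suppose that $l(t)=\infty$, that is, $F_0\le m(t)$. Take $x_n=x_0-2\delta_n$, and let $F_n=F_0$ on $[0,n)$ and $F_n=-n$ afterwards. By Lemma~\ref{lem:strip}, $a_n$ never exceeds $t$. So $b_n(t+1)\ge n$ and $y_n(t+1)\to-\infty$, contrary to (P1).

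Now take $x_n=x_0$ and $F_n=F_0$. Since $l$ is finite, Lemma~\ref{lem:strip} shows that $b_n(T)$ is bounded for each $T$. So the time $\vr_nb_n(T)$ spent in regime $B$ tends to zero. In regime $A$ we have $y_n>-\delta_n$. Hence $y\ge0$.

{\it Step 3.} Fix a level $z$ for which both intervals
\[
I=\{u>0\mid m(u-)=z\},\qquad J=\{v>0\mid M(v-)=z\}
\]
are non-empty. Only such a level can violate (L1) or (L2). Let $\alpha\le\alpha'$ be the endpoints of $I$, and $\beta\le\beta'$ those of $J$. Then $z\in\cP(g)$ if and only if $\alpha<\alpha'$, and $z\in\cE(g)$ if and only if $g\not\equiv z$ on $I$. We have $m<z$ on $[0,\alpha)$, $m\le z$ on $[0,\alpha')$, and $m(u-)>z$ for $u>\alpha'$. If $\alpha'<\infty$, then $\alpha'\in I$ and $g(\alpha')\ge z$. The same holds for $F_0$ and $J$.

Let $\tau=0$, or let $\tau\in(\beta,\beta')$ satisfy $F_0(\tau)=z$. Take
\[
x_n=x_0,\qquad F_n=F_0-2\delta_n+4\delta_n\ind_{[\tau,\infty)} .
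\]
Since $F_0(\tau)=M(\tau)$, we have $\bar F_n=M-2\delta_n$ before $\tau$, and $\bar F_n=M+2\delta_n$ from $\tau$ on. For $u\in I$, let $t_n$ be the first time when $a_n=u$, and put $b_n^*=b_n(t_n)$. Apply Lemma~\ref{lem:hit}. If $\tau>0$, it forces $b_n^*=\tau$. If $\tau=0$, it gives $M(b_n^*-)<z\le M(b_n^*)+3\delta_n$. Then $b_n^*$ is smaller than every point of $J$, so $M(b_n^*)\le z$, and $b_n^*\to\beta$. In both cases $F_n(b_n^*)=\bar F_n(b_n^*)\to z$. Therefore
\begin{equation}\label{eq:t1}
(t_n,y_n(t_n))\to\big(u+\vr(\tau\vee\beta),\ z-g(u)\big)\in[y],\qquad u\in I,
\end{equation}
and also $y_n(t_n-)\to z-g(u-)$.

Let $\tau=0$ and $\alpha'<\infty$. For $v\in J$, let $s_n$ be the first time when $b_n=v$. Then $s_n>t_n$. For large $n$, Lemma~\ref{lem:hit} shows that $s_n$ is finite and that $a_n^*=a_n(s_n)$ satisfies $m(a_n^*-)-3\delta_n\le z<m(a_n^*)$. So $a_n^*\ge\alpha'$ and $a_n^*\to\alpha'$. Therefore
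\begin{equation}\label{eq:t2}
(s_n,y_n(s_n))\to\big(\alpha'+\vr v,\ F_0(v)-g(\alpha')\big)\in[y],\qquad v\in J .
\end{equation}
Lemma~\ref{lem:hit} is symmetric, so we may instead perturb $g$ in the same way and keep $F_n=F_0$. For $\tau=0$, and for $\tau\in(\alpha,\alpha')$ with $g(\tau)=z$, we get
\begin{gather}
\big((\tau\vee\alpha)+\vr v,\ F_0(v)-z\big)\in[y],\qquad v\in J,\label{eq:t3}\\
\big(u+\vr\beta',\ F_0(\beta')-g(u)\big)\in[y],\qquad u\in I,\ \text{ if }\beta'<\infty .\label{eq:t4}
\end{gather}

{\it Step 4.} We check (L1), and (L2) if $\vr>0$, at the level $z$. Unless stated otherwise, $\tau=0$.

{\it Case 1: $\vr=0$ or $\beta=\beta'$.} Only (L1) needs checking. We have $\beta'<\infty$ and $F_0=z$ on $J\setminus\{\beta'\}$; for $\vr=0$ this follows from Step 2 and \eqref{eq:t3}. Suppose that $z$ violates (L1). Then $F_0(\beta')>z$. If $\alpha<\alpha'$, then \eqref{eq:t1} and \eqref{eq:t4} give $y$ uncountably many jumps, which is impossible. If $\alpha=\alpha'$, then $g(\alpha-)=z<g(\alpha)$. Take $u=\alpha$ in \eqref{eq:t1} and $v=\beta'$ in \eqref{eq:t2}. The times $t_n<s_n$ have the same limit, and
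\[
y_n(t_n-)\to0,\qquad y_n(t_n)\to z-g(\alpha),\qquad y_n(s_n)\to F_0(\beta')-g(\alpha).
\]
The middle limit is strictly below the other two, contrary to (P2).

{\it Case 2: $\vr>0$, $\beta<\beta'$ and $\alpha=\alpha'$.} Compare \eqref{eq:t2} and \eqref{eq:t3} at a continuity point of $y$. We get $g(\alpha)=z$, so $z\notin\cE(g)\cup\cP(g)$.

{\it Case 3: $\vr>0$, $\beta<\beta'$ and $\alpha<\alpha'$.} On a right neighborhood of $\alpha+\vr\beta$, we have $y\ge0$ by \eqref{eq:t1} and $y\le0$ by \eqref{eq:t3}. By the same two formulas, there is $\zeta>0$ with $g=z$ on $(\alpha,\alpha+\zeta)\subset I$ and $F_0=z$ on $(\beta,\beta+\zeta)\subset J$. So \eqref{eq:t1} holds for every $\tau\in(\beta,\beta+\zeta)$. It shows that, for each $u\in I$, the function $y$ equals the constant $z-g(u)$ almost everywhere on $(u+\vr\beta,\,u+\vr\beta+\vr\zeta)$. These intervals overlap for nearby $u$. Thus $g$ is locally constant on $I$, and so $g\equiv z$ on $I$. Similarly, \eqref{eq:t3} gives $F_0\equiv z$ on $J$. Hence $z\notin\cE(g)\cup\cE(F_0)$.

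{\it Step 5.} It remains to prove (N) for $\vr=0$. Steps 1 and 2 of Subsection 5.4 now apply, so $y=y^0$. By (P1) at $t=0$, we have $H(0)=0$. By \eqref{eq:close} and (P1),
\begin{equation}\label{eq:nospike}
x_0(a)+F_0(b)\ge y^0(a-)\wedge y^0(a)\ge0\qquad\text{for all }(a,b)\in\gamma .
\end{equation}

Suppose that $F_0(b)<M(b)$ for some $b\le l(t)$. Then $z=M(b)=M(b-)$ belongs to $\cE(F_0)$. Choose $a$ with $(a,b)\in\gamma$. Since $\gamma\subset\Gamma_0$, we have $m(a-)\le z\le m(a)$. By \eqref{eq:nospike}, $g(a)<z$. So $m(a-)=m(a)=z$ and $z\in\cE(g)$, contrary to (L1). Thus $F_0$ is non-decreasing on every $[0,l(t)]$.

Finally, suppose that $x_0$ and $H$ both jump at $a$. By Lemma~\ref{lem:levels}(ii), $z=m(a-)$ belongs to $\cE(g)$, so $z\notin\cE(F_0)$. Let $b=\inf\{v\mid F_0(v)>z\}$. Then $(a,b)\in\gamma$, and we claim that $F_0(b)=H(a-)$. If $M(b-)<z$, then $l=b$ just before $a$, and the claim follows. If $M(b-)=z$, then $F_0(b)=z$ because $z\notin\cE(F_0)$, and $z\le H(a-)\le M(b)=z$.

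Since $H$ jumps at $a$, the claim gives $b\ne l(a)$. So $m(a)>z$, and the jump of $x_0$ is negative. But then $x_0(a)+F_0(b)=x_0(a)+H(a-)$ is smaller than both $y^0(a-)$ and $y^0(a)$. This contradicts \eqref{eq:nospike}. \qed

\subsection{Proof of Theorem~\ref{thm:main} for $\vr=\infty$}
We reduce this case to the triple $(x_0,0,1)$, with zero regulator and delay rate $1$. Since $\cE(0)=\varnothing$ and $\cP(0)=\{0\}$, condition (C) for this triple is $0\notin\cE(g)$. Its limit function is $x_0(\cdot\wedge\sigma)$.

A $\delta_n$-solution for $(x_n,F_n,\vr_n)$ is also one for $(x_n,F_n(\cdot/\vr_n),1)$, and $F_n(\cdot/\vr_n)\to0$ locally uniformly. So (C) implies (B).

Conversely, assume (A), and take an approximating sequence for $(x_0,0,1)$ with $\delta_n>0$. Absorbing the delay rates into the regulators, we write its solutions as $\cG_{\delta_n}(x_n,G_n)$ with $G_n\to0$. Choose $T_n\to\infty$ with $\sup_{[0,T_n]}|G_n|\to0$. Put $\vr_n=T_n^2$, and let $F_n(v)=G_n(\vr_nv)$ for $v<1/T_n$ and $F_n(v)=F_0(v)$ otherwise. Then $F_n\to F_0$ uniformly, and $\cG_{\delta_n}(x_n,F_n(\cdot/\vr_n))=\cG_{\delta_n}(x_n,G_n)$ on $[0,T_n)$. So (A) holds for $(x_0,0,1)$, and therefore $0\notin\cE(g)$. \qed

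\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:levels}}
(i) The interior of a plateau contains a rational time. If $f(t)<\bar f(t-)$, then $\bar f(t-)$ is a plateau level by right-continuity. If $f(t)>\bar f(t-)$, then $f$ jumps at $t$.

(ii) This is clear unless $f(t)=\bar f(t-)$. In that case $f(t-)<\bar f(t-)$, so $f(s)<\bar f(s-)=\bar f(t-)$ for $s$ slightly less than $t$.

(iii) Otherwise there is a strictly monotone sequence $t_k\to t$ with distinct levels $\bar f(t_k-)$ and $|f(t_k)-\bar f(t_k-)|>\eta$. If it increases, then $\bar f$ is not constant on any left neighborhood of $t$, so $f(t-)=\bar f(t-)$. If it decreases, then similarly $f(t)=\bar f(t)$. In both cases $f(t_k)-\bar f(t_k-)\to0$, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:flat}}
By uniform approximation, we may assume that $f$ and $f'$ are step functions with locally finite sets of breakpoints. Count $p(s_*)$ as a breakpoint of $f$. Let $0=s_0<\dots<s_K$ consist of $0$ and the times at which $p$ first reaches a breakpoint of $f$ or $q$ first reaches a breakpoint of $f'$. Take $\zeta>0$. Put $p_k=p(s_k)$ if $p$ first reaches a breakpoint at $s_k$, and $p_k=p(s_k)+k\zeta$ otherwise. Define $q_k$ in the same way.

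For small $\zeta$, both sequences start at $0$ and strictly increase. Moreover, $f=f(p(s_k))$ on $[p_k,p_{k+1})$, and $f'=f'(q(s_k))$ on $[q_k,q_{k+1})$. Since $p_K>T$, the piecewise linear time change $p_k\mapsto q_k$ gives $d_T(f,f')\le r+K\zeta$. Let $\zeta\to0$. \qed

\end{document}
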